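\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rhoRCD}{\rho_{\mathrm{RCD}}}
\newcommand{\rhoRPCD}{\rho_{\mathrm{RPCD}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}

\title{Random Permutations Speed Up Damped Coordinate Descent\\
on Every Strongly Convex Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized coordinate descent (RCD) draws each coordinate independently.
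Random-permutations coordinate descent (RPCD) runs through a fresh random
permutation in each epoch. RPCD is usually observed to be faster, but for
steps comparable to the exact step this has been proved only for special
Hessians. We prove that RPCD has a strictly better mean-square rate than RCD
on every strongly convex quadratic, with any number $n\ge2$ of coordinates or
blocks, when both methods take at most $2/5$ of the exact step. The same holds
for exact steps if each scheduled update is carried out with probability at
most $16/25$. Some restriction on the step is necessary: for every relaxation
factor in $(1,2)$ we construct a block problem on which RPCD is slower. The
intermediate range, which includes full sweeps of exact line searches, is not
settled here. The main tool is a new noncommutative arithmetic--geometric mean
inequality. It also applies to stochastic gradient methods with constant
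stepsizes and to Gibbs samplers.

\medskip\noindent
\emph{Keywords:} coordinate descent; sampling without replacement;
noncommutative arithmetic--geometric mean inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the problem
\begin{equation}\label{eq:f}
\min_{x\in\R^d}\ f(x)=\tfrac12x^TAx,\qquad
\text{where $A$ is symmetric positive definite.}
\end{equation}
A linear term can be removed by translation. The variables are divided into
$n\ge2$ blocks. Let $J_i$ consist of the columns of the identity that belong to
block $i$, and write $A_{ii}=J_i^TAJ_i$. Algorithm~\ref{alg:cd} updates one
block at a time, using fixed symmetric positive definite step matrices $H_i$.
A group of $n$ iterations is an \emph{epoch}. The usual method has $p=1$. A
value $p\in(0,1)$ allows each scheduled update to be skipped, independently of
everything else.

\begin{algorithm}
\caption{Block Coordinate Descent}\label{alg:cd}
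\begin{algorithmic}
\STATE Input: $x^0\in\R^d$, matrices $H_1,\dots,H_n$, and $p\in(0,1]$;
\FOR{$k=0,1,2,\dots$}
\STATE Select a block $i=i_k$;
\STATE With probability $p$, set $x^{k+1}=x^k-J_iH_iJ_i^T\nabla f(x^k)$;
otherwise set $x^{k+1}=x^k$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

We compare two rules for selecting blocks, always with the same $H_i$ and $p$.
\begin{itemize}
\item RCD: the indices $i_k$ are independent and uniform on
$[n]=\{1,\dots,n\}$.
\item RPCD: the indices in each epoch form a uniformly random permutation of
$[n]$, independent of the other epochs.
\end{itemize}

\subsection{Characterizing Steps and Rates}

The length of the steps is measured by the relaxation factor
\begin{equation}\label{eq:omega}
\omega:=\max_{i\in[n]}\lambda_{\max}(H_iA_{ii}).
\end{equation}
Exact minimization over a block has $H_i=A_{ii}^{-1}$ and $\omega=1$. The
choices $H_i=\omega A_{ii}^{-1}$ and $H_i=(\omega/L_i)I$, with
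$L_i=\|A_{ii}\|$, both have relaxation factor $\omega$.

For a fixed problem and a fixed selection rule, define
\begin{equation}\label{eq:rate}
R_\ell:=\sup_{x^0\ne0}\frac{\E f(x^{\ell n})}{f(x^0)},\qquad
\rho:=\lim_{\ell\to\infty}R_\ell^{1/\ell}.
\end{equation}
We write $\rhoRCD$ and $\rhoRPCD$ for the two values of $\rho$. These are the
actual epoch-wise rates on the given problem. Thus $\rhoRPCD<\rhoRCD$ is a
stronger statement than a comparison of two upper bounds.

\subsection{Earlier Comparisons of RPCD and RCD}

\citet{SunYe} showed that a fixed cyclic order can be slower than RCD by a
factor of order $n^2$, using the Hessian
$\delta I+(1-\delta)\mathbf{1}\mathbf{1}^T$. \citet{LeeWright} analyzed RPCD
on this Hessian. Its permutation invariance reduces the analysis to a
two-parameter recurrence, and for small $\delta$ the resulting rate is slightly
better than the RCD bound of \citet{Nesterov}. \citet{WrightLee} treated
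diagonal perturbations of this matrix, and \citet{GOVW} treated a diagonally
dominant family. \citet{KLY} proved a strict advantage over RCD for a class
built from permutation-invariant matrices. They conjectured a bound that would
extend the comparison to all positive definite quadratics with exact line
search.

For general Hessians, \citet{SLY} bounded the rate of the expected iterate,
losing a factor $n$ relative to RCD. \citet{LiSun} recently proved that RPCD
and RCD have the same order of worst-case complexity on smooth strongly convex
functions. Their result holds up to constants and over a class of functions,
so it does not say which method is faster on a given problem.

A second line of work starts from the symmetrized product
\[
\Sym(G_1,\dots,G_n):=\frac1{n!}\sum_{\pi}G_{\pi(n)}\cdots G_{\pi(1)},
\]
where $\pi$ ranges over the permutations of $[n]$. \citet{RechtRe} conjectured
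that positive semidefinite matrices satisfy
\begin{equation}\label{eq:RR}
\|\Sym(G_1,\dots,G_n)\|\le\Big\|\frac1n\sum_{i=1}^nG_i\Big\|^n .
\end{equation}
This would give $\rhoRPCD\le\rhoRCD$ for $\omega\le1$, but it is false
\citep{LaiLim,DeSa}. \citet{YSJ} asked whether it holds when
$(1-a)I\preceq G_i\preceq I$ and $a$ is small. \citet{Peng} proved it for
$a\le1/(4n^2+1)$. \citet{Liu} proved it for $a\le1/(16\sqrt n+1)$ and showed
that the order $n^{-1/2}$ is best possible. For coordinate descent with $p=1$,
these results apply only when $\omega=O(n^{-1/2})$.

\subsection{Motivation and Outline}

The question behind this literature is whether sampling without replacement
helps on \emph{every} problem, at steplengths that do not shrink with the
dimension. Our main result, Theorem~\ref{th:main}, states that
\[
\rhoRPCD<\rhoRCD\qquad\text{whenever}\qquad
\omega\le1\quad\text{and}\quad p\,\omega(2-\omega)\le\tfrac{16}{25}.
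\]
It makes no assumption on the structure or conditioning of $A$, or on the
number or sizes of the blocks. It covers full sweeps with $\omega\le2/5$, and
exact steps with $p\le16/25$.

The counterexamples to \eqref{eq:RR} do not obstruct this result, because one
coordinate update can contract the slowest mode only by a factor $1-O(1/n)$.
We prove \eqref{eq:RR} under a condition that takes this contraction into
account, and the condition allows $a$ to be a constant.

Theorem~\ref{th:over} shows that for block methods the comparison can fail at
every $\omega\in(1,2)$. We do not settle the range $2/5<\omega\le1$ with
$p=1$. In particular, we do not prove the conjecture of \citet{KLY}.

Section~\ref{sec:rates} expresses the two rates as operator norms.
Section~\ref{sec:rpcd} proves the operator inequality
(Theorem~\ref{th:amgm}) and the main result. Section~\ref{sec:other} contains
the counterexample and the applications to stochastic gradients and Gibbs
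sampling. Two elementary calculations are placed in the appendices.

\section{Convergence Rates on Convex Quadratics}\label{sec:rates}

In the variable $z=A^{1/2}x$ we have $f=\frac12\|z\|^2$, and an update of
block $i$ maps $z$ to $(I-B_i)z$, where
\[
B_i:=A^{1/2}J_iH_iJ_i^TA^{1/2},\qquad 0\preceq B_i\preceq\omega I .
\]
When block $i$ is selected, the second moment $\E zz^T$ is transformed by
\[
\cQ_i(X):=(1-p)X+p\,(I-B_i)X(I-B_i).
\]
We regard $\cQ_i$ as an operator on the symmetric $d\times d$ matrices with the
Frobenius inner product. One epoch then acts on second moments by
\begin{equation}\label{eq:epoch}
\cM_{\mathrm{RCD}}=\Big(\frac1n\sum_i\cQ_i\Big)^n
\qquad\text{or}\qquad
\cM_{\mathrm{RPCD}}=\Sym(\cQ_1,\dots,\cQ_n).
\end{equation}
Both operators preserve positive semidefiniteness. Both are self-adjoint,
because each $\cQ_i$ is self-adjoint and reversing a uniform permutation gives
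a uniform permutation. This description is also used by \citet{KLY}.

\begin{lemma}\label{lem:rate}
Let $\cM$ be either operator in \eqref{eq:epoch}. Then
$\|\cM\|^\ell\le R_\ell\le\sqrt d\,\|\cM\|^\ell$ for all $\ell$. In particular,
$\rho=\|\cM\|$.
\end{lemma}

\begin{proof}
Starting from $z$, the expected squared norm after $\ell$ epochs is
$\ip{I}{\cM^\ell(zz^T)}=z^T\cM^\ell(I)z$. Hence
$R_\ell=\|\cM^\ell(I)\|_2\le\|\cM^\ell(I)\|_F\le\sqrt d\,\|\cM\|^\ell$.
For the lower bound, choose $X$ with $\cM(X)=\pm\|\cM\|X$ and $\|X\|_2=1$.
Applying $\cM^\ell$ to $-I\preceq X\preceq I$ gives
$\|\cM\|^\ell\le\|\cM^\ell(I)\|_2$.
\end{proof}

The next lemma contains the property of coordinate descent on which the
comparison depends.

\begin{lemma}\label{lem:slow}
Suppose $\omega\le1$, and put $a=p\,\omega(2-\omega)$. Then the spectrum of
each $\cQ_i$ lies in $[1-a,1]$, and
$\|\frac1n\sum_i\cQ_i\|\ge1-a/n$.
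\end{lemma}

\begin{proof}
Take an orthonormal eigenbasis of $B_i$, with eigenvalues $b_r\in[0,\omega]$.
In this basis,
\begin{equation}\label{eq:entries}
[\cQ_i(X)]_{rs}=\big[1-p+p(1-b_r)(1-b_s)\big]X_{rs},
\end{equation}
which proves the first claim. Next, let $z$ be a unit vector in the range of
$A^{-1/2}J_1$, and let $X=zz^T$. For $j\ne1$ we have $B_jz=0$, so
$\cQ_j(X)=X$. Also $\ip{X}{\cQ_1(X)}\ge1-a$. Averaging gives the second claim.
\end{proof}

\section{Convergence of RPCD for General $A$}\label{sec:rpcd}

In Sections~\ref{sec:system}--\ref{sec:first}, $C_1,\dots,C_n$ are bounded
self-adjoint operators on a real Hilbert space that satisfy
\begin{equation}\label{eq:hyp}
C:=\sum_{i=1}^nC_i\succeq0,\qquad \sum_{i=1}^nC_i^2\preceq I+C .
\end{equation}
The individual $C_i$ may be indefinite, and $\|C\|$ may be arbitrarily large.
We will show that
\[
M(t):=\Sym(I-tC_1,\dots,I-tC_n)
\]
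is a contraction at $t=2/3$. To do so, we embed $M(t)x$ in a linear
differential system with one component for each subset of $[n]$. A weighted
energy estimate controls this system, apart from one term that comes from the
singletons. A second estimate controls that term.

\subsection{A Differential System Indexed by Subsets}\label{sec:system}

For $S\subseteq[n]$, let $M_S(t)$ be the symmetrized product of the factors
$I-tC_i$ with $i\in S$, and let $M_\emptyset=I$. Any $k$ distinct indices occur
in a prescribed relative order with probability $1/k!$. Therefore
\begin{equation}\label{eq:words}
M_S(t)=\sum_{k\ge0}\frac{(-t)^k}{k!}
\sum_{\substack{i_1,\dots,i_k\in S\\ \text{distinct}}}C_{i_1}\cdots C_{i_k},
\qquad
M_S'(t)=-\sum_{j\in S}C_jM_{S\setminus\{j\}}(t).
\end{equation}
Fix a vector $x$. For $U\subseteq[n]$, define
\[
Y_U(t):=\sum_{V\subseteq U}(-1)^{|V|}M_{[n]\setminus V}(t)\,x .
\]
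These are iterated leave-one-out differences, similar to those in the variance
decomposition of \citet{EfronStein}. We have $Y_\emptyset(t)=M(t)x$. By
inclusion--exclusion, $Y_U$ retains exactly those words in \eqref{eq:words}
that contain every index of $U$. Hence
\begin{equation}\label{eq:order}
Y_U(t)=O(t^{|U|})\qquad\text{as }t\to0 .
\end{equation}

\begin{lemma}\label{lem:system}
For all $U$ and $t$,
\begin{align}
Y_U'&=-\sum_{j=1}^nC_j\big(Y_{U\setminus\{j\}}-Y_{U\cup\{j\}}\big),
\label{eq:ode}\\
\ip{x}{M(2t)x}&=\sum_{U\subseteq[n]}(-1)^{|U|}\|Y_U(t)\|^2 .
\label{eq:double}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:words},
\[
Y_U'=-\sum_{j=1}^nC_j\sum_{V\subseteq U\setminus\{j\}}
(-1)^{|V|}M_{[n]\setminus(V\cup\{j\})}\,x .
\]
The inner sum equals $Y_{U\setminus\{j\}}-Y_{U\cup\{j\}}$, which proves
\eqref{eq:ode}.

Now let $(Z_U)$ be any family of vectors. Pairing $U$ with $U\cup\{j\}$ in
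\eqref{eq:ode} gives
\[
\sum_U(-1)^{|U|}\ip{Y_U'}{Z_U}
=-\sum_j\sum_{U\not\ni j}(-1)^{|U|}
\ip{C_j(Y_U-Y_{U\cup\{j\}})}{Z_U-Z_{U\cup\{j\}}} .
\]
The right side is symmetric in $Y$ and $Z$. It follows that
$\sum_U(-1)^{|U|}\ip{Y_U(s)}{Y_U(2t-s)}$ has zero derivative in $s$. Comparing
$s=0$ with $s=t$ gives \eqref{eq:double}.
\end{proof}

We now group the subsets by size. For $|U|=k$, put
\[
E_U:=C-2\sum_{i\in U}C_i+(k+1)I .
\]
Assumption \eqref{eq:hyp} gives
\begin{equation}\label{eq:EU}
E_U=\Big(I+C-\sum_jC_j^2\Big)+\sum_{j\notin U}C_j^2+\sum_{i\in U}(C_i-I)^2
\succeq\sum_{j\notin U}C_j^2 ,
\end{equation}
and \eqref{eq:ode} can be written as
\begin{equation}\label{eq:ode2}
Y_U'=-E_UY_U+(k+1)Y_U+\sum_{j\notin U}C_jY_{U\cup\{j\}}
-\sum_{j\in U}C_jY_{U\setminus\{j\}} .
\end{equation}
Define the scalar functions
\[
N_k:=\sum_{|U|=k}\|Y_U\|^2,\qquad
D_k:=\sum_{|U|=k}\ip{Y_U}{E_UY_U},\qquad
F_k:=\sum_{|U|=k}\sum_{j\notin U}\ip{C_jY_U}{Y_{U\cup\{j\}}},
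\]
with empty sums equal to zero. Each set of size $k+1$ has $k+1$ subsets of size
$k$. Thus \eqref{eq:ode2}, \eqref{eq:EU} and the Cauchy--Schwarz inequality
give
\begin{equation}\label{eq:levels}
\tfrac12N_k'=-D_k+(k+1)N_k+F_k-F_{k-1},\qquad
F_k^2\le(k+1)D_kN_{k+1}.
\end{equation}

\subsection{Weighted Energy Estimates}\label{sec:energy}

From now on, set $h:=1/3$ and write $m:=Y_\emptyset$.

\begin{lemma}\label{lem:energy}
We have $\ip{x}{M(2h)x}\ge-\frac25\|x\|^2$, and
\begin{equation}\label{eq:energy}
\frac{\|x\|^2-\ip{x}{M(2h)x}}2\ \ge\ N_1(h)+\int_0^h
\Big(\ip{m}{Cm}+\tfrac15D_1+\tfrac35N_2-2N_1\Big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For positive differentiable weights $w_k(t)$, let $\cL=\sum_kw_kN_k$. By
\eqref{eq:levels},
\begin{equation}\label{eq:L}
-\tfrac12\cL'=\sum_k\Big[w_kD_k+(w_{k+1}-w_k)F_k
-\big((k+1)w_k+\tfrac12w_k'\big)N_k\Big].
\end{equation}
The second part of \eqref{eq:levels} shows that, for $\beta>0$ and real
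$\theta$,
\begin{equation}\label{eq:young}
\beta D_k+(\theta-1)F_k\ge-\frac{(k+1)(\theta-1)^2}{4\beta}N_{k+1}.
\end{equation}
We use two choices of weights. In both, $w_0(0)=1$ and $w_k=O(t^{-k})$, so
\eqref{eq:order} gives $\cL(0+)=\|x\|^2$.

For the lower bound, take $w_k=e^{-2t}\theta^k$ with $\theta=(2-t)/t$. Then
$\theta'=-(1+\theta)^2/2$. Apply \eqref{eq:young} with $\beta=1$ at every
level. The resulting coefficient of $w_kN_k$ in \eqref{eq:L} is
\[
-\frac{k(\theta-1)^2}{4\theta}-(k+1)+1+\frac{k(1+\theta)^2}{4\theta}=0 .
\]
Hence $\cL$ is nonincreasing. Since $\theta(h)=5$, we get
$\sum_k5^kN_k(h)\le e^{2/3}\|x\|^2\le2\|x\|^2$. By \eqref{eq:double},
\[
\ip{x}{M(2h)x}\ge-\sum_{k\text{ odd}}N_k(h)\ge-\tfrac25\|x\|^2 .
\]

For \eqref{eq:energy}, take $w_0=1$ and $w_k=w^{k-1}$ for $k\ge1$, where
\[
w(t)=\frac4{5t}-\frac75 .
\]
Then $w\ge1$ on $(0,h]$, $w(h)=1$, and direct substitution shows that
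\begin{equation}\label{eq:riccati}
-w'=6w+\tfrac54(w-1)^2+\tfrac65 .
\end{equation}
Because $w_0=w_1=1$, the term $k=0$ in \eqref{eq:L} is $D_0-N_0=\ip{m}{Cm}$.
Apply \eqref{eq:young} with $\theta=w$, using $\beta=4/5$ for $k=1$ and
$\beta=1$ for $k\ge2$. This leaves $\frac15D_1-2N_1$ at level one. By
\eqref{eq:riccati}, the coefficient of $N_2$ is
\[
-\tfrac58(w-1)^2-3w-\tfrac12w'=\tfrac35 .
\]
For $k\ge3$, the coefficient of $w^{k-2}N_k$ is
\[
-\tfrac k4(w-1)^2-(k+1)w-\tfrac{k-1}2w'
\ \ge\ \tfrac{3k-5}8(w-1)^2+(2k-4)w\ \ge\ 0 .
\]
Therefore
\[
-\tfrac12\cL'\ge\ip{m}{Cm}+\tfrac15D_1+\tfrac35N_2-2N_1 .
\]
All weights equal one at $t=h$, so \eqref{eq:double} gives
$\ip{x}{M(2h)x}\le\cL(h)-2N_1(h)$. Integrating over $(0,h]$ proves
\eqref{eq:energy}.
\end{proof}

\subsection{The First Level}\label{sec:first}

The only unfavorable term in \eqref{eq:energy} is $-2N_1$. A decreasing weight
$w_1$ would remove it, but would also bring back the coupling term $F_0$. That
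term cannot be absorbed by $\ip{m}{Cm}$, since $C$ may be singular. We instead
test the equation for the singletons against an antiderivative in time, a
standard device for parabolic equations. We choose the antiderivative with mean
zero, so that the constant part of $m$ drops out.

\begin{lemma}\label{lem:first}
We have
\[
\Big(2+\frac1{50}\Big)\int_0^hN_1\,dt\ \le\ N_1(h)+\int_0^h
\Big(\ip{m}{Cm}+\tfrac15D_1+\tfrac35N_2\Big)\,dt .
\]
\end{lemma}

\begin{proof}
Integrals without limits are over $[0,h]$. Define nonnegative numbers by
\[
r_0^2=\int\ip{m}{Cm},\quad r_1^2=\int N_1,\quad r_2^2=\int N_2,\quad
r_D^2=\int D_1,\quad r_h^2=N_1(h).
\]
Let $\tilde m=m-h^{-1}\int m$, and let
$r_m^2=\int\ip{\tilde m}{(I+C)\tilde m}$. We write $Y_i$, $Y_{ij}$ and $E_i$
for $Y_{\{i\}}$, $Y_{\{i,j\}}$ and $E_{\{i\}}$. The first two levels of
\eqref{eq:ode2} are
\begin{equation}\label{eq:01}
m'=-Cm+\sum_iC_iY_i,\qquad
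Y_i'=-C_im-E_iY_i+2Y_i+\sum_{j\ne i}C_jY_{ij}.
\end{equation}

We first bound $r_m$. The function $\psi(t)=\int_0^t\tilde m$ vanishes at both
endpoints. Integration by parts, \eqref{eq:hyp}, and Wirtinger's inequality
\eqref{eq:wirt} give
\[
\int\|\tilde m\|^2=-\int\ip{\psi}{m'}
=\int\ip{\psi}{Cm}-\int\sum_i\ip{C_i\psi}{Y_i}
\le\tfrac19r_0^2+\tfrac19r_mr_1 .
\]
Here we used $\int\ip{\tilde m}{C\tilde m}\le r_0^2$. Adding that inequality
gives $r_m^2\le\frac{10}9r_0^2+\frac19r_mr_1$, and hence
\begin{equation}\label{eq:rm}
r_m\le\tfrac{\sqrt{10}}3r_0+\tfrac19r_1 .
\end{equation}

Next, define $Z_i$ by $Z_i'=-Y_i$ and $\int Z_i=0$. Since $Y_i(0)=0$,
\[
\int\sum_i\ip{Z_i}{Y_i'}=\sum_i\ip{Z_i(h)}{Y_i(h)}+r_1^2 .
\]
Substitute \eqref{eq:01}. Because $\int Z_i=0$, we may replace $m$ by
$\tilde m$, which gives
\begin{align*}
r_1^2={}&-\sum_i\ip{Z_i(h)}{Y_i(h)}-\int\sum_i\ip{Z_i}{C_i\tilde m}
-\int\sum_i\ip{Z_i}{E_iY_i}\\
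&+2\int\sum_i\ip{Z_i}{Y_i}+\int\sum_i\sum_{j\ne i}\ip{C_jZ_i}{Y_{ij}} .
\end{align*}
We bound the five terms in order, using \eqref{eq:wirt} and \eqref{eq:anti}
from Appendix~\ref{app:anti}. The second term also uses \eqref{eq:hyp}. The
fifth uses \eqref{eq:EU} and $\sum_i\sum_{j\ne i}\|Y_{ij}\|^2=2N_2$. The result
is
\[
r_1^2\le\tfrac13r_1r_h+\tfrac19r_1r_m+\tfrac1{20}r_D^2+\tfrac1{10}r_1^2
+\tfrac{\sqrt2}9r_Dr_2 .
\]
Insert \eqref{eq:rm}, and apply the elementary bounds
\[
\tfrac13r_1r_h\le\tfrac25r_h^2+\tfrac5{72}r_1^2,\qquad
\tfrac{\sqrt{10}}{27}r_0r_1\le\tfrac25r_0^2+\tfrac1{100}r_1^2,\qquad
\tfrac{\sqrt2}9r_Dr_2\le\tfrac3{100}r_D^2+\tfrac6{25}r_2^2 .
\]
We obtain
\[
\Big(1-\tfrac1{81}-\tfrac1{10}-\tfrac5{72}-\tfrac1{100}\Big)r_1^2
\le\tfrac25\Big(r_h^2+r_0^2+\tfrac15r_D^2+\tfrac35r_2^2\Big).
\]
The coefficient on the left exceeds $0.808=\frac25(2+\frac1{50})$, which proves
the lemma.
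\end{proof}

The two estimates combine to give the operator inequality.

\begin{theorem}\label{th:amgm}
If the bounded self-adjoint operators $C_1,\dots,C_n$ satisfy \eqref{eq:hyp},
then
\[
-\tfrac25I\ \preceq\ \Sym\big(I-\tfrac23C_1,\dots,I-\tfrac23C_n\big)\
\preceq\ I .
\]
A vector $x$ is fixed by this symmetrized product only if $C_ix=0$ for every
$i$.
\end{theorem}

\begin{proof}
The lower bound is part of Lemma~\ref{lem:energy}. By \eqref{eq:energy} and
Lemma~\ref{lem:first},
\[
\|x\|^2-\ip{x}{M(2/3)x}\ge\frac1{25}\int_0^hN_1\,dt\ge0 .
\]
If $M(2/3)x=x$, then every $Y_i$ vanishes on $[0,h]$. Evaluating \eqref{eq:01}
at $t=0$ gives $C_ix=-Y_i'(0)=0$.
\end{proof}

\subsection{Comparison with RCD}

To pass to \eqref{eq:RR}, we divide the factors by the norm of their mean. The
same normalization is used by \citet{Peng} and \citet{Liu}.

\begin{corollary}\label{cor:RR}
Let $G_1,\dots,G_n$ be self-adjoint with $(1-a)I\preceq G_i\preceq I$, and
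write $\|\frac1n\sum_iG_i\|=q=1-\varepsilon$. Suppose that one of the following
holds:
\[
\text{\rm(i)}\ \ n\varepsilon\le a\le\tfrac{16}{25};\qquad\qquad
\text{\rm(ii)}\ \ a\le\tfrac12\ \text{ and }\ na\varepsilon\le\tfrac49 .
\]
Then $-\frac25q^nI\preceq\Sym(G_1,\dots,G_n)\preceq q^nI$, so \eqref{eq:RR}
holds. If $\Sym(G_1,\dots,G_n)x=q^nx$, then $G_ix=qx$ for every $i$.
\end{corollary}

\begin{proof}
Note that $0\le\varepsilon\le a<1$. Put $K_i=I-G_i/q$. Then
$\sum_iK_i\succeq0$, and the spectrum of $K_i$ lies between $-\varepsilon/q$
and $(a-\varepsilon)/q$. Hence
\[
K_i^2\preceq\frac{a-2\varepsilon}{q}K_i+\frac{\varepsilon(a-\varepsilon)}{q^2}I .
\]
We sum over $i$ and use $(a-2\varepsilon)/q\le a\le\frac23$ to get
\[
\sum_iK_i^2\preceq\tfrac23\sum_iK_i+vI,\qquad
v:=\frac{n\varepsilon(a-\varepsilon)}{q^2}.
\]
In case (i), we have $4(1-a)(a-\varepsilon)\le q^2$, so
$v\le a/(4(1-a))\le\frac49$. In case (ii), we have
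$a-\varepsilon\le a(1-2\varepsilon)\le aq^2$, so
$v\le na\varepsilon\le\frac49$. In both cases $C_i=\frac32K_i$ satisfies
\eqref{eq:hyp}. Since $I-\frac23C_i=G_i/q$, the claims follow from
Theorem~\ref{th:amgm}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Apply Algorithm~\ref{alg:cd} to \eqref{eq:f}, with any positive definite $A$
and any partition into $n\ge2$ blocks. If $\omega\le1$ and
$p\,\omega(2-\omega)\le16/25$, then
\[
\rhoRPCD<\rhoRCD .
\]
In particular, this holds when $p=1$ and $\omega\le2/5$, and for exact block
minimization when $p\le16/25$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:slow}, the operators $G_i=\cQ_i$ satisfy condition (i) of
Corollary~\ref{cor:RR}. Write $\cM=\cM_{\mathrm{RPCD}}$. Lemma~\ref{lem:rate}
then gives
\[
\rhoRPCD=\|\cM\|\le q^n=\rhoRCD .
\]

Suppose that equality holds. The spectrum of $\cM$ is bounded below by
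$-\frac25q^n$, so $q^n$ is its largest eigenvalue. Let $X=X_+-X_-$ be a
corresponding eigenvector, split into its positive and negative parts. The
matrix $|X|=X_++X_-$ has the same Frobenius norm as $X$, and
\[
\ip{|X|}{\cM(|X|)}-\ip{X}{\cM(X)}=4\ip{X_+}{\cM(X_-)}\ge0 .
\]
Thus $|X|$ is also an eigenvector for $q^n$, and we may assume $X\succeq0$. By
Corollary~\ref{cor:RR}, $\cQ_i(X)=qX$ for every $i$.

If $q=1$, then \eqref{eq:entries} gives $B_iX=0$ for all $i$. Since
$\sum_iB_i$ is positive definite, $X=0$. If $q<1$, then \eqref{eq:entries}
shows that the quadratic form of $X$ vanishes on $\ker B_i$. Since $X\succeq0$,
its range then lies in the range of $B_i$, for every $i$. The ranges of $B_1$
and $B_2$ are those of $A^{1/2}J_1$ and $A^{1/2}J_2$, which meet only at zero.
So again $X=0$, a contradiction.
\end{proof}

Lemma~\ref{lem:rate} also gives a comparison after finitely many epochs. The
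worst-case error $R_\ell$ of RPCD is at most
$\sqrt d\,(\rhoRPCD/\rhoRCD)^\ell$ times that of RCD.

\section{Longer Steps and Other Methods}\label{sec:other}

\subsection{Over-Relaxation Can Reverse the Comparison}

Both methods converge for all $\omega\in(0,2)$. For block methods, however,
Theorem~\ref{th:main} cannot be extended to any relaxation factor above one.

\begin{theorem}\label{th:over}
For every $\omega\in(1,2)$ there are a positive definite matrix $A$ and a
partition into blocks such that Algorithm~\ref{alg:cd}, with $p=1$ and
$H_i=(\omega/\|A_{ii}\|)I$, has $\rhoRPCD>\rhoRCD$.
\end{theorem}

\begin{proof}
Appendix~\ref{app:example} constructs a matrix $V=[V_1\ \cdots\ V_n]$ whose
blocks have equal norms, and a vector $g\ne0$ with $Vg=0$. Let
$A=V^TV+\sigma I$, so that $\lambda_{\min}(A)=\sigma$ and $Ag=\sigma g$. The
common steplength is $\alpha=\omega/(\|V_1\|^2+\sigma)$. The appendix shows
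that there is a constant $\delta>0$ such that, for all small $\sigma>0$, one
epoch from $x^0=g$ in any order gives
\begin{equation}\label{eq:slowepoch}
\frac{g^Tx^n}{g^Tg}\ge1-\alpha\sigma(1-\delta).
\end{equation}

The expected epoch map of RPCD is self-adjoint in the inner product defined by
$A$. Its Rayleigh quotient at $g$ is the expectation of the left side of
\eqref{eq:slowepoch}. Start from an eigenvector for its largest eigenvalue.
Jensen's inequality $\E f(x^{\ell n})\ge f(\E x^{\ell n})$ then gives
\[
\rhoRPCD\ge\big(1-\alpha\sigma(1-\delta)\big)^2\ge1-2\alpha\sigma(1-\delta).
\]

For RCD we use a Lyapunov function of the type introduced by \citet{Nesterov}:
\[
\Phi(x)=\|x\|^2+c\,x^TAx,\qquad c=\frac{\alpha}{2-\omega}.
\]
Let $r_i=J_i^TAx$. An update of block $i$ changes $\|x\|^2$ by
$-2\alpha x^TJ_ir_i+\alpha^2\|r_i\|^2$. It decreases $x^TAx$ by at least
$\alpha(2-\omega)\|r_i\|^2$. The expected change in $\Phi$ is therefore at most
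$-(2\alpha/n)x^TAx$. Since $\Phi(x)\le(\sigma^{-1}+c)\,x^TAx$, we obtain
\[
\rhoRCD\le\exp\Big(-\frac{2\alpha\sigma}{1+c\sigma}\Big)
=1-2\alpha\sigma+O(\sigma^2).
\]
This is less than $\rhoRPCD$ when $\sigma$ is small enough.
\end{proof}

\subsection{Stochastic Gradients and Gibbs Sampling}

Consider the finite sum $\frac1n\sum_if_i$, where
$f_i(x)=\frac12(x-x^*)^TS_i(x-x^*)$ and $0\preceq S_i\preceq LI$. This class
includes consistent least-squares problems. Let
$\mu=\lambda_{\min}(\frac1n\sum_iS_i)>0$. A stochastic gradient step is
$x\leftarrow x-\gamma\nabla f_i(x)$. We define its rate as in \eqref{eq:rate},
with $\|x-x^*\|^2$ in place of $f$.

\begin{corollary}\label{cor:sgd}
If
\[
0<\gamma\le\min\Big\{\frac1{4L},\ \frac1{3\sqrt{n\mu L}}\Big\},
\]
then the mean-square rate of random reshuffling is at most that of sampling
with replacement.
\end{corollary}

\begin{proof}
Let $G_i(X)=(I-\gamma S_i)X(I-\gamma S_i)$. The spectrum of $G_i$ lies in
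$[1-a,1]$, where $a=2\gamma L\le\frac12$. Let $v$ be a unit eigenvector of
$\frac1n\sum_iS_i$ for $\mu$. Testing with $X=vv^T$ and using convexity of the
square gives $q\ge(1-\gamma\mu)^2$, so $\varepsilon\le2\gamma\mu$. Thus
$na\varepsilon\le4n\gamma^2\mu L\le\frac49$. The claim follows from
Corollary~\ref{cor:RR}(ii) and the argument of Lemma~\ref{lem:rate}.
\end{proof}

The constant stepsize $1/(4L)$ is thus allowed whenever
$n\le\frac{16}9L/\mu$. For the expected iterate, we may apply
Corollary~\ref{cor:RR}(ii) directly to $G_i=I-\gamma S_i$. This gives
\eqref{eq:RR} for $\gamma\le\min\{1/(2L),\,2/(3\sqrt{n\mu L})\}$. That range
contains the range $\gamma L\le1/(16\sqrt n+1)$ of \citet{Liu}, and is larger
by a factor of order $\min\{\sqrt n,\sqrt{L/\mu}\}$.

Theorem~\ref{th:amgm} holds in infinite dimensions, so it also applies to
Markov chains. Let $\nu$ be a probability measure on a product of $n$ standard
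Borel spaces. A Gibbs update of coordinate $i$ acts on the space $L^2_0(\nu)$
of mean-zero functions as an orthogonal projection $\Pi_i$, namely conditional
expectation given the other coordinates.

\begin{corollary}\label{cor:gibbs}
Suppose that each scheduled Gibbs update is carried out with probability
$p\le16/25$. For every $\nu$, a sweep in uniformly random order has operator
norm on $L^2_0(\nu)$ no larger than that of $n$ independently selected updates.
\end{corollary}

\begin{proof}
Take $G_i=(1-p)I+p\Pi_i$ and $a=p$. If $L^2_0(\nu)\ne\{0\}$, it contains a
nonzero function of a single coordinate, say coordinate $i$. This function is
fixed by $G_j$ for all $j\ne i$. Hence $q\ge1-p/n$, and
Corollary~\ref{cor:RR}(i) applies.
\end{proof}

\section{Conclusions}

The advantage of random permutations that \citet{LeeWright} established for one
family of Hessians does not depend on symmetry of the Hessian. With relaxation
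factor at most $2/5$, it holds strictly on every strongly convex quadratic and
for every block partition. The proof uses the fact that a coordinate update
contracts the slowest mode by only $1-O(1/n)$. In this regime the Recht--R\'e
inequality is true for factors whose condition number is at most $25/9$,
however many factors there are.

Let $\omega^*$ be the supremum of the values $\bar\omega<2$ such that, with
$p=1$, block RPCD is never slower than block RCD for $\omega\le\bar\omega$.
Theorems~\ref{th:main} and~\ref{th:over} give
\[
\tfrac25\le\omega^*\le1 .
\]
We do not determine $\omega^*$. In the example of
Appendix~\ref{app:example}, the leading-order effect of the permutations is
proportional to $1-\omega$ and vanishes at the exact step. This suggests that a
proof of $\omega^*=1$ would need estimates that are sharp on that example.

\appendix

\section{Estimates for Antiderivatives}\label{app:anti}

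Let $h=1/3$, let $W\succeq0$ be a fixed bounded operator, and write
$\|v\|_W^2=\ip{v}{Wv}$. All integrals are over $[0,h]$. Wirtinger's inequality
\citep{HLP}, applied to $W^{1/2}\psi$, states that
\begin{equation}\label{eq:wirt}
\int\|\psi\|_W^2\le\frac{h^2}{\pi^2}\int\|\psi'\|_W^2
\le\frac1{81}\int\|\psi'\|_W^2
\end{equation}
for every $C^1$ function $\psi$ that either has mean zero or vanishes at both
endpoints.

Now suppose that $Z'=-Y$ and $\int Z=0$. We claim that
\begin{equation}\label{eq:anti}
\|Z(h)\|^2\le\frac19\int\|Y\|^2,\qquad
\Big|\int\ip{Z}{WY}\Big|\le\frac1{20}\int\|Y\|_W^2 .
\end{equation}
Integration by parts gives
\[
Z(0)=\int\Big(1-\frac th\Big)Y(t)\,dt,\qquad Z(h)=-\int\frac th\,Y(t)\,dt .
\]
The first bound follows from the Cauchy--Schwarz inequality, since
$\int(t/h)^2dt=h/3=1/9$. For the second, we have
\[
\int\ip{Z}{WY}=\tfrac12\|Z(0)\|_W^2-\tfrac12\|Z(h)\|_W^2
=\Big\langle\int\Big(\frac12-\frac th\Big)Y,\ W\!\int Y\Big\rangle .
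\]
The functions $1$ and $\frac12-\frac th$ are orthogonal on $[0,h]$, with
squared norms $h$ and $h/12$. By Bessel's inequality, the last expression has
absolute value at most $\frac{h}{2\sqrt{12}}\int\|Y\|_W^2$. Finally,
$\frac{h}{2\sqrt{12}}=\frac1{12\sqrt3}<\frac1{20}$.

\section{The Example for Theorem~\ref{th:over}}\label{app:example}

Like the counterexamples of \citet{DeSa} and \citet{Liu}, the construction
starts from a regular simplex. We add a second family of vectors, indexed by
pairs.

Let $n\ge4$ and $\kappa>6$, and put $\eta=\sqrt{\kappa/n}$. Choose unit vectors
$v_1,\dots,v_n$ with $\ip{v_i}{v_j}=-1/(n-1)$ for $i\ne j$, so that
$\sum_iv_i=0$. In an orthogonal space, choose unit vectors $e_{ij}=e_{ji}$, for
$i\ne j$, such that for distinct $i,j,l,m$,
\[
\sum_{j\ne i}e_{ij}=0,\qquad
\ip{e_{ij}}{e_{il}}=-\frac1{n-2},\qquad
\ip{e_{ij}}{e_{lm}}=\frac2{(n-2)(n-3)} .
\]
To obtain these, project the standard basis of $\R^{n(n-1)/2}$ onto the space
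of edge weightings of the complete graph that sum to zero at each vertex, and
normalize. The inner products then follow from symmetry and the zero sums.

Let $s_{ij}=e_{ij}+\eta v_j$, and let $V_i$ have the columns $v_i$ and $s_{ij}$,
$j\ne i$. By symmetry the norms $\|V_i\|$ are equal. They satisfy
\begin{equation}\label{eq:norm}
1\le\|V_i\|\le\sqrt{\frac{n-1}{n-2}}+2\eta .
\end{equation}
Let $g$ have entry one in the position of each column $v_i$, and zeros
elsewhere. Then $Vg=0$ and $g^Tg=n$.

By symmetry, it is enough to analyze the order $1,\dots,n$. Write
$x^k=g+\sigma\xi^k$ and $u_k=V\xi^k$. Block $i=k+1$ of $\xi^k$ is still zero,
and the next iteration sets it to $-\alpha(J_i^Tg+V_i^Tu_k)$. Hence $u_0=0$ and
\begin{equation}\label{eq:u}
u_{k+1}=u_k-\alpha\big(1+\ip{v_i}{u_k}\big)v_i
-\alpha\sum_{j\ne i}\ip{s_{ij}}{u_k}s_{ij}.
\end{equation}
The vector $u_k$ is invariant under permutations of the indices greater than
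$k$. We may therefore define $y_k=\ip{v_l}{u_k}$ for $l>k$, and
$\eta\zeta_k=\ip{e_{lm}}{u_k}$ for distinct $l,m>k$. In this notation,
\begin{equation}\label{eq:ybar}
\frac{g^Tx^n}{g^Tg}=1-\alpha\sigma(1+\bar y),\qquad
\bar y:=\frac1n\sum_{k=0}^{n-1}y_k .
\end{equation}
We have $\ip{s_{ij}}{u_k}=\eta(y_k+\zeta_k)$ for $j>i$. Since
$\sum_{j\ne i}s_{ij}=-\eta v_i$, we also have
$\sum_{j\ne i}\ip{s_{ij}}{u_k}=-\eta y_k$. Taking inner products of
\eqref{eq:u} with $v_l$ and $e_{lm}$, for $l,m>i$, now gives
\begin{align*}
y_{k+1}&=y_k+\frac{\alpha}{n-1}
\Big[1+y_k-\kappa(y_k+\zeta_k)-\frac{\kappa}{n}y_k\Big],&&k\le n-2,\\
\zeta_{k+1}&=\zeta_k+\frac{2\alpha}{(n-2)(n-3)}
\big[(n-1)(y_k+\zeta_k)+y_k\big],&&k\le n-3,
\end{align*}
with $y_0=\zeta_0=0$.

These recurrences depend on $\sigma$ only through $\alpha$. First take the
limiting value $\alpha=\omega/\|V_1\|^2$. Fix $\kappa$ and let $n\to\infty$, so
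that $\alpha\to\omega$ by \eqref{eq:norm}. The recurrences form a consistent
Euler scheme on $[0,\omega]$ for the linear system
\[
y'=1+y-\kappa(y+\zeta),\qquad \zeta'=2(y+\zeta),\qquad y(0)=\zeta(0)=0 .
\]
Hence $\bar y\to\omega^{-1}\int_0^\omega y(\tau)\,d\tau$.

The sum $\phi=y+\zeta$ satisfies $\phi''+(\kappa-3)\phi'+2\phi=0$, with
$\phi(0)=0$ and $\phi'(0)=1$. Thus
\[
\phi(\tau)=\frac{e^{-\lambda_1\tau}-e^{-\lambda_2\tau}}{\lambda_2-\lambda_1},
\qquad \lambda_1+\lambda_2=\kappa-3,\quad\lambda_1\lambda_2=2,\quad
0<\lambda_1<\lambda_2 .
\]
As $\kappa\to\infty$, we have $\kappa\phi(\tau)\to1$ boundedly on $(0,\omega]$.
Since $y(\tau)=\phi(\tau)-2\int_0^\tau\phi$, it follows that
$\kappa y(\tau)\to1-2\tau$ boundedly. Therefore
\[
\frac{\kappa}{\omega}\int_0^\omega y(\tau)\,d\tau\ \to\ 1-\omega<0 .
\]
Choose $\kappa$ so large that the integral is negative, and then $n$ so large
that $\bar y<0$. Because $\bar y$ is continuous in $\alpha$, there is a
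$\delta>0$ such that $\bar y\le-\delta$ for all small $\sigma>0$. Substituting
into \eqref{eq:ybar} proves \eqref{eq:slowepoch}.

\end{document}
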